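# Every pure phase of a gauge-invariant spin system has a chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akiho, Hiai and Petz proved that the KMS condition, the Gibbs condition and the variational principle are equivalent for faithful extremal states of a gauge-invariant spin chain with bounded surface energy. We remove the restrictions on dimension, surface energy and faithfulness. For any compact gauge group, and without translation invariance, we show that the extremal KMS states of the observable algebra are in bijection with the gauge orbits of pure grand canonical phases, provided the chemical potential is allowed to be infinite. In one dimension the KMS simplex is affinely homeomorphic to the trace simplex, which answers two questions of Akiho, Hiai and Petz.

## 1. Introduction

### 1.1 Setting

Let $L$ be a countably infinite set and $\mathcal F=\bigotimes_{x\in L}M_d$. Let $G\subset U(d)$ be a closed subgroup with Lie algebra $\mathfrak g$. (A compact group acting through a representation can be replaced by its image.) Put
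$$\gamma_g=\bigotimes_L\operatorname{Ad}g,\qquad \mathcal A=\mathcal F^G,\qquad \mathcal A_Y=\mathcal A\cap\mathcal F_Y,\qquad E=\int_G\gamma_g\,dg .$$
The letters $\Lambda,\Delta,X$ denote finite subsets of $L$. For $c\in M_d$, we write $c_x$ for $c$ at the site $x$, and $c_\Lambda=\prod_{x\in\Lambda}c_x$.

An interaction is a family $\Phi(X)=\Phi(X)^*\in\mathcal A_X$ with $\Phi(\emptyset)=0$ and $\|\Phi\|_x:=\sum_{X\ni x}\|\Phi(X)\|<\infty$ for every $x$. Set
$$H_\Lambda=\sum_{X\subset\Lambda}\Phi(X),\qquad U_\Lambda=\sum_{X\cap\Lambda\ne\emptyset}\Phi(X),\qquad W_\Lambda=U_\Lambda-H_\Lambda .$$
We make two assumptions.

- **(H1)** There are distinct sites $y_1,y_2,\dots$ with $\sup_k\|\Phi\|_{y_k}<\infty$.
- **(H2)** The closure of the derivation $\delta(a)=i[U_\Lambda,a]$, $a\in\mathcal F_\Lambda$, generates a strongly continuous automorphism group $\alpha$ of $\mathcal F$.

(H1) is automatic for translation-invariant interactions. (H2) is the usual condition for the dynamics to exist. It holds if $\sup_x\sum_{X\ni x}e^{\lambda|X|}\|\Phi(X)\|<\infty$ for some $\lambda>0$. It also holds if $\Phi$ has *bounded surface energy*, meaning that $\sup_n\|W_{\Lambda_n}\|<\infty$ for some $\Lambda_n\uparrow L$ [BR, 6.2.4, 6.2.6].

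The group $\alpha$ commutes with $\gamma$. Let $K$ be the set of KMS states of $(\mathcal A,\alpha)$ at inverse temperature $1$. We write $\partial$ for the set of extreme points.

### 1.2 Previous results

Akiho, Hiai and Petz [AHP, Theorems 1.5, 1.6] treat translation-invariant interactions on $\mathbb Z$ with bounded surface energy. They characterize the *faithful* elements of $\partial K$ by a chemical potential, by two Gibbs conditions, and by a variational principle. They leave open the non-faithful states (their §5.1), an entropy identity (§5.2), and higher dimensions (§5.4). Their remaining problem (§5.3) was solved in [BS].

Their proof uses the chemical potential theory of Araki, Haag, Kastler and Takesaki [AHKT]. That theory applies to abstract field algebras, but it requires a state that is invariant and weakly clustering under an asymptotically abelian action. It describes non-faithful states through an "asymmetry subgroup"; see also [CLTW, Appendix A].

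Araki and Kishimoto [AK] obtained a correspondence for extremal KMS states when $G$ is abelian, under a technical assumption and a faithfulness condition. For $\Phi=0$ the problem is to find the traces of $\mathcal A$; see Price [Pr] and Handelman [Ha]. For classical systems, canonical Gibbs measures are mixtures of grand canonical ones [Ge, AGL].

### 1.3 Results

Define the set of *fugacities*
$$\mathcal D=\{\rho\in M_d:\ \rho\ge0,\ \operatorname{Tr}\rho=1,\ \rho_\Lambda\text{ commutes with }\mathcal A_\Lambda\text{ for all }\Lambda\}.$$
By Lemma 1 below, its invertible elements are the matrices $e^{-h}/\operatorname{Tr}e^{-h}$ with $ih\in\mathfrak g$, and they are dense. They correspond to ordinary chemical potentials, and the singular elements are chemical potentials at infinity. The product state $\bigotimes_L\rho$ restricts to a trace $\phi_\rho$ on $\mathcal A$.

For $\rho\in\mathcal D$ with support projection $p$, put $\mathcal F^p=\bigotimes_L pM_dp$. Let $C:\mathcal F\to\mathcal F^p$ be the unital completely positive map given by $C(a)=p_\Lambda ap_\Lambda$ on $\mathcal F_\Lambda$. Let $\Phi^\rho$ be the interaction $C\circ\Phi$ plus the one-site terms $-\log\rho$, with the logarithm taken in $pM_dp$. It generates a dynamics $\alpha^\rho$ on $\mathcal F^p$ (Lemma 2). Define
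$$\mathcal G_\rho=\{\chi\circ C:\ \chi\text{ is an }\alpha^\rho\text{-KMS state}\},\qquad K_\rho=\{\psi|_{\mathcal A}:\psi\in\mathcal G_\rho\}.$$
The elements of $\mathcal G_\rho$ are the *grand canonical states*. Since $\mathcal G_\rho\circ\gamma_g=\mathcal G_{g^*\rho g}$, the set $K_\rho$ depends only on the orbit $[\rho]\in\mathcal D/G$. For invertible $\rho$, it is the set of KMS states with the corresponding chemical potential in the sense of [AHP].

The following definitions are those of [AHP]. Let $S$ denote relative entropy. For a state $\omega$ of $\mathcal A$ and $Q=Q^*\in\mathcal A$, let $[\omega^Q]$ be the state minimizing $\varphi\mapsto S(\varphi,\omega)+\varphi(Q)$. Put $\phi^G_\Lambda(a)=\phi_\rho(e^{-H_\Lambda}a)/\phi_\rho(e^{-H_\Lambda})$ for $a\in\mathcal A_\Lambda$.

- The *weak Gibbs condition* for $\phi_\rho$ says that $[\omega^{-W_\Lambda}]|_{\mathcal A_\Lambda}=\phi^G_\Lambda$ for all $\Lambda$.
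- The *strong Gibbs condition* says that the GNS vector is separating for $\pi_\omega(\mathcal A)''$ and that two things hold for every $\Lambda$. First, some conditional expectation onto $\pi_\omega(\mathcal A_\Lambda)\vee\pi_\omega(\mathcal A_{\Lambda^c})''$ preserves the normal extension of $[\omega^{-W_\Lambda}]$. Second, $[\omega^{-W_\Lambda}](ab)=\phi_\Lambda^G(a)[\omega^{-W_\Lambda}](b)$ for $a\in\mathcal A_\Lambda$, $b\in\mathcal A_{\Lambda^c}$.

If $L=\mathbb Z^\nu$ and $\Phi,\omega$ are invariant under the translations $\theta_x$, take $\Lambda_n=[-n,n]^\nu$ and put $A_\Phi=\sum_{X\ni0}\Phi(X)/|X|$ and
$$S_{\rm M}(\omega,\phi_\rho)=\lim_n\frac{S(\omega|_{\mathcal A_{\Lambda_n}},\phi_\rho|_{\mathcal A_{\Lambda_n}})}{|\Lambda_n|},\qquad P(\Phi,\phi_\rho)=\lim_n\frac{\log\phi_\rho(e^{-H_{\Lambda_n}})}{|\Lambda_n|}.$$
Both limits exist (§7).

**Theorem A.** *Assume (H1) and (H2).*

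1. *The sets $K_\rho$, $[\rho]\in\mathcal D/G$, are nonempty, pairwise disjoint, closed faces of $K$, and they cover $\partial K$. Restriction to $\mathcal A$ induces a bijection*
$$\Big(\bigsqcup_{\rho\in\mathcal D}\partial\mathcal G_\rho\Big)\Big/G\ \longrightarrow\ \partial K .$$
*A state in $K_\rho$ is faithful if and only if $\rho$ is invertible.*

2. *For $\rho\in\mathcal D$ and any state $\omega$ of $\mathcal A$, the following are equivalent:*
   - (i) *$\omega\in K_\rho$;*
   - (ii) *$\omega$ satisfies the strong Gibbs condition for $\phi_\rho$;*
   - (iii) *$\omega\in K$ and $\omega$ satisfies the weak Gibbs condition for $\phi_\rho$.*

3. *If $L=\mathbb Z^\nu$ and $\Phi,\omega$ are translation invariant, these are also equivalent to each of:*
   - (iv) *$\omega$ satisfies the weak Gibbs condition for $\phi_\rho$;*
   - (v) *$P(\Phi,\phi_\rho)=-S_{\rm M}(\omega,\phi_\rho)-\omega(A_\Phi)$.*

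   *An ergodic state is KMS if and only if it satisfies (i)–(v) for some, necessarily unique, $[\rho]$.*

Taking $\Phi=0$ shows that the $\phi_\rho$ are exactly the extremal traces of $\mathcal A$.

**Corollary B.** *Assume (H1) and bounded surface energy. Then each $K_\rho$ is a single state $\omega_\rho$, and $\phi_\rho\mapsto\omega_\rho$ is a homeomorphism from the extremal traces onto $\partial K$. It extends to an affine homeomorphism from the trace simplex onto $K$. The faithful elements of $\partial K$ are dense in $\partial K$.*

This answers both questions in [AHP, §5.1] affirmatively, for every compact $G$. The density statement fails on $\mathbb Z^2$ (Example 1).

**Corollary C.** *Assume (H1) and (H2). Let $\Lambda_n\uparrow L$, and let $c_n\in\mathcal F_{\Lambda_n}\cap\mathcal A_{\Lambda_n}'$ be positive and nonzero, for instance the projection onto a charge sector. Then every local limit point of the states with density proportional to $c_ne^{-H_{\Lambda_n}}$ is a mixture of grand canonical states.*

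Theorems 1.5 and 1.6 of [AHP] are the case of $\nu=1$, bounded surface energy and invertible $\rho$. For spin systems, Theorem A also dispenses with the invariance and clustering assumptions of [AHKT], and with the commutativity and faithfulness assumptions of [AK]. Neither theory is used in the proof.

The idea is to decouple one distant site and take its state as the definition of $\rho$. The swap of that site with a fixed site is gauge invariant. The KMS condition for the swap then yields the KMS condition for charged operators. Exchanging sites is the classical mechanism in [Ge], and the decoupled site plays the role of Widom's test particle.

## 2. Preliminaries

### 2.1 Standard facts

**(F1)** The KMS states of a separable unital $C^*$-dynamical system $(\mathcal B,\tau)$ form a compact metrizable Choquet simplex. Its extreme points are the factorial KMS states. The GNS vector $\Omega$ of a KMS state is separating for the weak closure, and the modular group extends $\tau_{-t}$ [BR, §5.3].

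**(F2)** Let $\omega$ be $\tau$-KMS and $Q=Q^*\in\mathcal B$. Let $\Gamma_t=\Gamma^Q_t$ solve $\Gamma_t'=i\Gamma_t\tau_t(Q)$, $\Gamma_0=1$. The generator of $\tau_t^Q=\operatorname{Ad}\Gamma_t\circ\tau_t$ is that of $\tau$ plus $i[Q,\cdot]$.

In the GNS representation, define $\mathcal L$ by $e^{it\mathcal L}b\Omega=\tau_t(b)\Omega$, and let $J$ be the modular conjugation. Then $\Gamma_t\Omega=e^{it(\mathcal L+Q)}\Omega$. The vector $\Omega^Q=e^{-(\mathcal L+Q)/2}\Omega$ exists, is norm continuous in $Q$, and satisfies
$$e^{-\|Q\|/2}\le\|\Omega^Q\|\le e^{\|Q\|/2},\qquad(\mathcal L+Q)\Omega^Q=JQJ\,\Omega^Q .$$
Its normalized vector state is $\tau^Q$-KMS, is faithful on the weak closure, and equals $[\omega^Q]$. The same holds for any state with separating GNS vector, with $\tau$ the time-reversed modular group.

For an arbitrary state $\omega$, we have $S(\omega,[\omega^Q])\le2\|Q\|$. For all this see [BR, §5.4.1], [DJP, Theorem 5.1] and [Do].

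**(F3)** A state $\chi$ is KMS if and only if
$$-i\chi(a^*\delta(a))\ge\chi(a^*a)\log\frac{\chi(a^*a)}{\chi(aa^*)}$$
for all $a$ in a core of the generator $\delta$ [BR, 5.3.15].

**(F4)** Under (H2), the finite-volume dynamics converge strongly to $\alpha$ by the Trotter–Kato theorem, so KMS states exist. On a full spin algebra, bounded surface energy implies that the KMS state is unique [Ar, Ki].

### 2.2 Fugacities

**Lemma 1.** *$\mathcal D$ is compact and invariant under conjugation by $G$. Its invertible elements are the matrices $e^{-h}/\operatorname{Tr}e^{-h}$ with $ih\in\mathfrak g$, and they are dense in $\mathcal D$.*

*Proof.* The first sentence is clear, as is the fact that these matrices lie in $\mathcal D$. We may adjoin the scalar unitaries to $G$.

Let $\mathcal M$ be the set of $m\in M_d$ such that $m^{\otimes n}$ commutes with $(M_d^{\otimes n})^G$ for all $n$. By the double commutant theorem, this says that $m^{\otimes n}\in\operatorname{span}\{g^{\otimes n}:g\in G\}$. Equivalently, every homogeneous polynomial vanishing on $G$ vanishes at $m$. Since $G$ contains the scalar unitaries, its ideal is homogeneous. So $\mathcal M$ is the Zariski closure of $G$ in $M_d$.

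By Chevalley's theorem, the invertible part of $\mathcal M$ is the complexification $G\exp(i\mathfrak g)$. It is Zariski open and dense in $\mathcal M$, hence dense in the usual topology. Its elements satisfy $m^*m\in\exp(i\mathfrak g)$. If $\rho\in\mathcal D$, then $\rho^{1/2}\in\mathcal M$, and the remaining assertions follow. ∎

Every polynomial function on density matrices has the form $\sigma\mapsto\operatorname{Tr}(\sigma^{\otimes n}b)$, as one sees by homogenizing with $\operatorname{Tr}\sigma=1$. If the polynomial is $G$-invariant, then $b$ can be chosen $G$-invariant. By Stone–Weierstrass and averaging, countably many real invariant polynomials separate the orbits. In particular,
$$\phi_\rho=\phi_{\rho'}\iff[\rho]=[\rho']. \tag{1}$$

**Lemma 2.** *Let $\rho\in\mathcal D$. Then $C(ab)=C(a)C(b)$ whenever $a$ or $b$ lies in $\mathcal A$. Both $C\circ\Phi$ and $\Phi^\rho$ satisfy (H2). Their dynamics $\alpha^p$ and $\alpha^\rho$ obey*
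$$\alpha^p_tC=C\alpha_t,\qquad\alpha_t^\rho=\alpha_t^p\eta_t,\qquad\text{where }\eta_t=\bigotimes_L\operatorname{Ad}\rho^{-it}.$$
*The group $\eta$ commutes with $\alpha^p$ and fixes $C(\mathcal A)$ pointwise.*

*Proof.* The support $p_\Lambda$ of $\rho_\Lambda$ commutes with $\mathcal A_\Lambda$, which gives the first claim. Hence the derivation $\delta^p$ of $C\circ\Phi$ satisfies $\delta^pC=C\delta$ on local elements.

A derivation given by an interaction agrees with an inner $*$-derivation on each local algebra, so it and its negative are dissipative. By the Lumer–Phillips theorem, (H2) is therefore equivalent to density of the ranges of $1\pm\delta$ on local elements. This property passes to $\delta^p$, because $C$ maps local elements onto local elements. The map $C$ intertwines the resolvents, hence the groups.

The group $\eta$ fixes $C(\mathcal A)$ because $\rho\in\mathcal D$. So it commutes with $\delta^p$ and $\alpha^p$, and the generator of $\alpha^p_t\eta_t$ extends the derivation $\delta^\rho$ of $\Phi^\rho$.

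It remains to check the range condition for $\delta^\rho$. The closure of $\{\rho^{it}\}$ is a torus. Averaging over it gives a contractive projection onto each eigenspace of $\eta$, which preserves local elements and commutes with $\alpha^p$. On an eigenspace, $\delta^\rho-\delta^p$ is an imaginary scalar, so $1\pm\delta^\rho$ has dense range there. The eigenspaces span a dense subspace. ∎

## 3. A KMS condition that allows singular fugacities

Given a dynamics $\tau$ and a state $\psi$, put
$$T_{n,z}b=\sqrt{n/\pi}\int e^{-n(t-z)^2}\tau_t(b)\,dt\qquad(n\ge1,\ z\in\mathbb C).$$
The element $T_{n,0}b$ is entire, $\tau_z(T_{n,0}b)=T_{n,z}b$, and $T_{n,0}b\to b$. Write $A\sim B$ if
$$\psi(a\,T_{n,s+i}A)=\psi((T_{n,s}B)\,a)\qquad\text{for all }a,\ n\text{ and }s\in\mathbb R .$$
For entire $A$, this is equivalent to $\psi(a\,\tau_{s+i}(A))=\psi(\tau_s(B)a)$ for all $a,s$. Thus $\psi$ is KMS exactly when $b\sim b$ for all $b$. The relation has the following properties.

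- **(R1)** It is linear. It is preserved when $A,B$ converge in norm, $\psi$ converges weakly$^*$, and $\tau$ converges strongly.
- **(R2)** If $A_1\sim B_1$ and $A_2\sim B_2$, then $A_1A_2\sim B_1B_2$.
- **(R3)** If $0\sim B$, then $\psi(Ba)=0$ for all $a$.
- **(R4)** If $A\sim B$ and $\psi(w^*w)=0$, then $\psi(awA)=0$ for all $a$.

(R1) and (R3) are immediate. For (R2), note that $T_{n,0}A_j\sim T_{n,0}B_j$, so by (R1) we may assume that the $A_j$ are entire. Then
$$\psi(a\,\tau_{s+i}(A_1A_2))=\psi(\tau_s(B_2)\,a\,\tau_{s+i}(A_1))=\psi(\tau_s(B_1B_2)a).$$
For (R4), Cauchy–Schwarz shows that the entire function $z\mapsto\psi(aw\,T_{n,z}A)$ vanishes on $\mathbb R+i$. Evaluate it at $0$ and let $n\to\infty$.

Let $\mathcal R$ be the compact convex set of states $\psi$ of $\mathcal F$ such that
$$\psi(a\,\alpha_i(b))=\psi(ba)\qquad\text{for all }a\in\mathcal F\text{ and all entire }b\in\mathcal A. \tag{2}$$
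Equivalently, $b\sim b$ for all $b\in\mathcal A$. Restriction maps $\mathcal R$ onto $K$, since $\omega\circ E\in\mathcal R$ for $\omega\in K$.

**Lemma 3.** *For a state $\psi$ of $\mathcal F$ and any density matrix $\rho\in M_d$, the following are equivalent:*

- (a) *$\rho\in\mathcal D$ and $\psi\in\mathcal G_\rho$;*
- (b) *$\psi\in\mathcal R$, and $(\rho c)_x\sim(c\rho)_x$ for all $c\in M_d$ and $x\in L$.*

*In that case $\psi|_{\mathcal F_\Lambda}$ has support $p_\Lambda$.*

*Proof.* By (R1) and (R2), the second condition in (b) is equivalent to
$$\rho_\Lambda b\sim b\rho_\Lambda\qquad\text{for all }\Lambda\text{ and }b\in\mathcal F_\Lambda. \tag{3}$$

*Step 1: if $\rho\in\mathcal D$ and $\psi=\chi\circ C$, then (3) holds if and only if $\chi$ is $\alpha^\rho$-KMS.*

The elements $A=\rho_\Lambda b$ and $B=b\rho_\Lambda$ satisfy $C(aA)=C(a)C(A)$ and $C(Ba)=C(B)C(a)$ for all $a$. By Lemma 2, so do their time translates. Hence (3) is equivalent to the same relation for $(\chi,\alpha^p)$ and $b\in\mathcal F^p_\Lambda$.

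It suffices to consider matrix units $b$ with $\rho_\Lambda b=rb$ and $b\rho_\Lambda=r'b$, where $r,r'>0$. Put $b'=T_{n,s}b$, with $T$ formed from $\alpha^p$. Then $\alpha^\rho_z(b')=(r/r')^{-iz}T_{n,s+z}b$. So the relation says exactly that $\chi(a\,\alpha_i^\rho(b'))=\chi(b'a)$. The elements $b'$ span a dense $\alpha^\rho$-invariant space of entire elements, and (R1) proves the claim.

*Step 2: (a) implies (b).* Step 1 gives (3). For entire $b\in\mathcal A$, Lemma 2 gives
$$\psi(a\,\alpha_i(b))=\chi\big(C(a)\,\alpha_i^\rho(C(b))\big)=\chi(C(b)C(a))=\psi(ba).$$

*Step 3: (b) implies (a).* Let $q$ be the support of $\psi|_{\mathcal F_\Lambda}$. Apply (3) and (R3) to $(1-p_\Lambda)b$. This gives $\psi((1-p_\Lambda)b\rho_\Lambda a)=0$ for all $a,b\in\mathcal F_\Lambda$. Since $\mathcal F_\Lambda$ is simple, $\psi(1-p_\Lambda)=0$, so $q\le p_\Lambda$.

Next, (R4) gives $\psi(a(p_\Lambda-q)\rho_\Lambda b)=0$ for all $a,b\in\mathcal F_\Lambda$. Simplicity forces $(p_\Lambda-q)\rho_\Lambda=0$. Hence $q=p_\Lambda$. In particular, $\psi=\chi\circ C$ for a state $\chi$ of $\mathcal F^p$.

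Now let $b\in\mathcal A_\Lambda$. We have $\rho_\Lambda\sim\rho_\Lambda$ and $b\sim b$, so $\rho_\Lambda b\sim\rho_\Lambda b$. Subtracting (3) gives $0\sim[\rho_\Lambda,b]$. By (R3) and $q=p_\Lambda$, we obtain $p_\Lambda[\rho_\Lambda,b]=0$. Applying this to $b^*$ and taking adjoints gives $[\rho_\Lambda,b]p_\Lambda=0$. The remaining corner $(1-p_\Lambda)[\rho_\Lambda,b](1-p_\Lambda)$ is trivially zero. Thus $\rho\in\mathcal D$, and Step 1 applies. ∎

By Lemma 3 and (R1), the sets
$$\{(\rho,\psi):\psi\in\mathcal G_\rho\}\quad\text{and}\quad\{([\rho],\omega):\omega\in K_\rho\}\quad\text{are compact.} \tag{4}$$
In particular, each $K_\rho$ is a nonempty compact convex subset of $K$.

## 4. Perturbations

Let $\psi\in\mathcal R$ have GNS vector $\Omega$, and let $Q=Q^*\in\mathcal A$. The subspace $\overline{\mathcal A\Omega}$ is the GNS space of the KMS state $\omega=\psi|_{\mathcal A}$, so it contains the vector $\Omega^Q$ of (F2). Define
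$$\psi^Q(a)=\langle\Omega^Q,a\,\Omega^Q\rangle\quad(a\in\mathcal F),\qquad[\psi^Q]=\psi^Q/\psi^Q(1).$$
The restriction $\omega^Q$ of $\psi^Q$ to $\mathcal A$ depends only on $\omega$ and $Q$.

Call a bounded sequence $(c_k)$ *central* if $\|[c_k,a]\|\to0$ for every $a\in\mathcal F$.

**Lemma 4.**

- (a) *$[\psi^Q]$ satisfies (2) for the dynamics $\alpha^Q$.*
- (b) *Given $r,\varepsilon>0$, there is $f\in L^1(\mathbb R)$, depending only on $r$ and $\varepsilon$, such that $v_Q=\int f(t)\Gamma_t^Q\,dt$ satisfies $\|\psi^Q-\psi(v_Q^*\cdot v_Q)\|\le\varepsilon$ whenever $\|Q\|\le r$.*
- (c) *Suppose that $\psi$ is factorial and that $(Q_k)$, $(c_k)$ are central, with $Q_k=Q_k^*\in\mathcal A$. Then for every $a\in\mathcal F$,*
$$[\psi^{Q_k}](ac_k)-\psi(a)\,[\psi^{Q_k}](c_k)\to0 .$$

*Proof.* (a) First let $Q$ be entire. The Dyson series extends $\Gamma$ to an entire function whose values are entire elements, with $\Gamma_{z+w}=\Gamma_z\alpha_z(\Gamma_w)$ and $\Gamma_{\bar z}^*=\Gamma_z^{-1}$. Put $v=\Gamma_{i/2}$. Then
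$$\psi^Q=\psi(v^*\cdot v),\qquad v^*=\alpha_{-i/2}(v),\qquad\Gamma_i=v\,\alpha_i(v^*).$$
For $\alpha$-entire $b\in\mathcal A$, it follows that $\alpha_i^Q(b)v=v\,\alpha_i(v^*b(v^*)^{-1})$. By (2),
$$\psi^Q(a\,\alpha^Q_i(b))=\psi\big(v^*av\,\alpha_i(v^*b(v^*)^{-1})\big)=\psi(v^*bav)=\psi^Q(ba).$$
These elements $b$ form a dense $\alpha^Q$-invariant subspace of $\mathcal A$, so (R1) gives the assertion. For general $Q$, approximate by $T_{n,0}Q$ and use (F2) and (R1).

(b) Choose $\kappa\in C_c^\infty(\mathbb R)$ with $0\le\kappa\le1$ and $\kappa=1$ on $[-R,R]$. Define $f$ by $\kappa(\lambda)e^{-\lambda/2}=\int f(t)e^{it\lambda}dt$. By (F2), $v_Q\Omega=\kappa(\mathcal L+Q)\Omega^Q$. Therefore
$$\|\Omega^Q-v_Q\Omega\|\le R^{-1}\|(\mathcal L+Q)\Omega^Q\|\le R^{-1}re^{r/2}.$$
Both vectors have norm at most $e^{r/2}$, so $R=2re^r/\varepsilon$ suffices.

(c) If $(w_k)$ is central, every weak limit point of $\pi_\psi(w_k)$ is a scalar. Hence $\psi(aw_k)-\psi(a)\psi(w_k)\to0$.

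By the Dyson series and dominated convergence, $(\Gamma_t^{Q_k})_k$ is central for each $t$. So $v_k=v_{Q_k}$ is central for fixed $f$, and
$$\psi(v_k^*ac_kv_k)-\psi(a)\psi(v_k^*c_kv_k)\to0 .$$
Now use (b) with $r=\sup_k\|Q_k\|$, together with $\psi^{Q_k}(1)\ge e^{-r}$. ∎

The proof uses only that $\mathcal A$ is a unital invariant $C^*$-subalgebra. So the lemma also applies to KMS states of $\mathcal A$ or of $\mathcal F^p$, with the subalgebra equal to the whole algebra.

Part (b) has two consequences. First, $\omega\mapsto\omega^Q(a)$ is affine and continuous on $K$, being a uniform limit of such functions. Second, $C(\Gamma^Q_t)$ is the cocycle of $C(Q)$ for $\alpha^\rho$ by Lemma 2, so
$$\psi^Q=\chi^{C(Q)}\circ C\qquad\text{for }\psi=\chi\circ C\in\mathcal G_\rho. \tag{5}$$

**Lemma 5.** *For $\psi\in\mathcal G_\rho$, $a\in\mathcal F_\Lambda$ and $b\in\mathcal F_{\Lambda^c}$,*
$$[\psi^{-W_\Lambda}](ab)=\frac{\operatorname{Tr}(\rho_\Lambda e^{-H_\Lambda}a)}{\operatorname{Tr}(\rho_\Lambda e^{-H_\Lambda})}\,[\psi^{-W_\Lambda}](b),\qquad[\psi^{-U_\Lambda}](ab)=\operatorname{Tr}(\rho_\Lambda a)\,[\psi^{-U_\Lambda}](b).$$

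*Proof.* This is the argument of Araki and Ion [AI]. After perturbation by $-C(W_\Lambda)$, the dynamics $\alpha^\rho$ leaves the matrix algebra $\mathcal F^p_\Lambda$ invariant and has Hamiltonian $C(H_\Lambda)-\log\rho_\Lambda$ there. After perturbation by $-C(U_\Lambda)$, the Hamiltonian is $-\log\rho_\Lambda$.

Let $\chi'$ be either perturbed KMS state, and let $0\le b'\in\mathcal F^p_{\Lambda^c}$. Then $\chi'(\cdot\,b')$ is a positive KMS functional on $\mathcal F^p_\Lambda$, hence a multiple of its Gibbs state. Now apply (5). ∎

In particular, the sets $\mathcal G_\rho$ are pairwise disjoint, and every $\omega\in K_\rho$ satisfies the weak Gibbs condition for $\phi_\rho$. That condition determines $\phi_\rho$. By (1), distinct orbits therefore give disjoint sets $K_\rho$.

## 5. Existence of the fugacity

This is the main step.

**Proposition 6.** *Every extreme point of $\mathcal R$ lies in $\mathcal G_\rho$ for some $\rho\in\mathcal D$.*

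*Proof.* Let $\psi\in\partial\mathcal R$. Identity (2) extends by continuity to $a\in\pi_\psi(\mathcal F)''$. A nontrivial central projection would therefore split $\psi$ into two disjoint states in $\mathcal R$. So $\psi$ is factorial.

Put $Q_k=-U_{\{y_k\}}$. This sequence is bounded by (H1). It is central, because for $a\in\mathcal F_\Lambda$,
$$\|[Q_k,a]\|\le2\|a\|\sum_{X\cap\Lambda\neq\emptyset,\ X\ni y_k}\|\Phi(X)\|\to0 \tag{6}$$
by dominated convergence.

Let $\psi_k=[\psi^{Q_k}]$ and $\alpha^k=\alpha^{Q_k}$, and form $T^k_{n,z}$ from $\alpha^k$. The group $\alpha^k$ fixes $\mathcal F_{\{y_k\}}$ pointwise, since its generator vanishes there. The cocycles form central sequences, so $\alpha^k\to\alpha$ strongly, and hence $T^k_{n,z}\to T_{n,z}$ strongly.

Pass to a subsequence along which $\psi_k(c_{y_k})\to\operatorname{Tr}(\rho c)$ for some density matrix $\rho$ and all $c\in M_d$. Lemma 4(c) gives
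$$\psi_k(a\,c_{y_k})\to\psi(a)\operatorname{Tr}(\rho c)\qquad(a\in\mathcal F,\ c\in M_d). \tag{7}$$

Fix $x\in L$ and take $k$ so large that $y_k\ne x$. The swap $u_k=\sum_{j,l}(e_{jl})_x(e_{lj})_{y_k}$ lies in $\mathcal A$. By Lemma 4(a), $u_k\sim u_k$ for $(\psi_k,\alpha^k)$. Test this relation against $ac_{y_k}$:
$$\sum_{j,l}\psi_k\Big(a\,c_{y_k}\,T^k_{n,s+i}\big((e_{jl})_x\big)\,(e_{lj})_{y_k}\Big)=\sum_{j,l}\psi_k\Big(T^k_{n,s}\big((e_{jl})_x\big)\,(e_{lj})_{y_k}\,a\,c_{y_k}\Big).$$
Let $k\to\infty$. The factors $T^k_{n,z}((e_{jl})_x)$ converge in norm, and the operators at $y_k$ form central sequences. Hence (7) gives
$$\sum_{j,l}\psi\big(a\,T_{n,s+i}((e_{jl})_x)\big)\operatorname{Tr}(\rho\,c\,e_{lj})=\sum_{j,l}\psi\big(T_{n,s}((e_{jl})_x)\,a\big)\operatorname{Tr}(\rho\,e_{lj}\,c).$$
The two traces are the $(j,l)$ entries of $\rho c$ and $c\rho$ respectively. Thus $(\rho c)_x\sim(c\rho)_x$, and Lemma 3 finishes the proof. ∎

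## 6. Proof of Theorem A, parts 1 and 2

**Every $\omega\in\partial K$ comes from some $\partial\mathcal G_\rho$.** The extensions of $\omega$ in $\mathcal R$ form a nonempty compact face. By Krein–Milman, this face contains some $\psi\in\partial\mathcal R$. By Proposition 6, $\psi\in\mathcal G_\rho$ for some $\rho$. Since $\mathcal G_\rho\subset\mathcal R$, we have $\psi\in\partial\mathcal G_\rho$.

So each $\omega\in\partial K$ has a unique fugacity orbit $[\rho(\omega)]$. By (4), it depends continuously on $\omega$.

**Faithfulness.** If $\rho$ is invertible, each $\psi\in\mathcal G_\rho$ is a KMS state on the simple algebra $\mathcal F$, hence faithful. If $\rho$ is singular, take $|\Lambda|=d$ and let $e\in\mathcal A_\Lambda$ be the projection onto the totally antisymmetric tensors. Then $p_\Lambda e=(\det p)e=0$, so $\psi(e)=0$.

**(i) ⇒ (ii).** The GNS vector is separating by (F1), and Lemma 5 gives the product formula. The dynamics $\alpha^{-W_\Lambda}$ preserves $\mathcal F_\Lambda$, its relative commutant $\mathcal F_{\Lambda^c}$, and $\mathcal A$. Hence
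$$N_\Lambda=\pi_\omega(\mathcal A_\Lambda)\vee\pi_\omega(\mathcal A_{\Lambda^c})''$$
is invariant under the modular group of $[\omega^{-W_\Lambda}]$. Takesaki's theorem [Ta] gives the conditional expectation.

**(ii) ⇒ (iii).** Only $\omega\in K$ needs proof. Write $\pi=\pi_\omega$, and let $\delta_\omega$ generate the time-reversed modular group of $\omega$. By (F2), the corresponding generator for $[\omega^{-W_\Lambda}]$ is $\delta_\omega-i[\pi(W_\Lambda),\cdot]$. By [Ta], this group restricts on $N_\Lambda$ to the time-reversed modular group of the restricted state.

The restricted state is a product of faithful states, so $N_\Lambda\cong\pi(\mathcal A_\Lambda)\otimes\pi(\mathcal A_{\Lambda^c})''$. Since $\phi_\rho$ is a trace, the group acts on the first factor by $\operatorname{Ad}e^{it\pi(H_\Lambda)}$. Thus, for $a\in\mathcal A_\Lambda$, the element $\pi(a)$ lies in the domain of $\delta_\omega$, and
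$$\delta_\omega(\pi(a))=\pi(i[H_\Lambda+W_\Lambda,a])=\pi(\delta(a)).$$
By (H2) and averaging over $G$, the local elements of $\mathcal A$ form a core for $\alpha|_{\mathcal A}$. So $\pi$ intertwines the resolvents, hence the groups, and $\omega$ is KMS.

**(iii) ⇒ (i).** Let $\mu$ be the probability measure on $\partial K$ representing $\omega$. For a real invariant polynomial $f$, choose $\Lambda$ and $b\in\mathcal A_\Lambda$ with $\phi_\sigma(b)=(f(\sigma)-f(\rho))^2$ for all $\sigma\in\mathcal D$. The weak Gibbs condition, together with the affinity and continuity noted after Lemma 4, gives
$$0=\omega^{-W_\Lambda}(e^{H_\Lambda}b)=\int(\omega')^{-W_\Lambda}(e^{H_\Lambda}b)\,d\mu(\omega').$$
By Lemma 5, the integrand is a strictly positive multiple of $(f(\rho(\omega'))-f(\rho))^2$. Countably many $f$ separate the orbits, so $\mu$ is concentrated on $K_\rho$. Hence $\omega\in K_\rho$.

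**$K_\rho$ is a face.** We have just shown that the representing measure of any $\omega\in K_\rho$ is concentrated on $K_\rho$. Suppose $\omega=\frac12(\omega_1+\omega_2)$ with $\omega_j\in K$. Uniqueness of representing measures gives $\mu=\frac12(\mu_1+\mu_2)$, so both $\omega_j$ lie in $K_\rho$.

**Restriction maps $\partial\mathcal G_\rho$ into $\partial K$.** This is a Hewitt–Savage argument. Let $\chi$ be an extremal $\alpha^\rho$-KMS state. In its GNS representation, put $M=(\mathcal F^p)''$ and $N=C(\mathcal A)''$. We show that $N'\cap M=\mathbb C$. Then $N$ is a factor, so the KMS state $\chi\circ C|_{\mathcal A}$ is factorial and hence extremal.

Let $z\in N'\cap M$ be a contraction. By Kaplansky's theorem, choose local contractions $z_m$ with $z_m\Omega\to z\Omega$. Fix a site $x$.

By (H1), all contractions $w$ in the algebras $\mathcal F^p_{\{x,y_k\}}$ satisfy $\|\delta^\rho(w)\|\le r$ for a single constant $r$. Form $T$ from $\alpha^\rho$. Then $\|w-T_{n,0}w\|\le rn^{-1/2}$. Also $(T_{n,0}w)\Omega=w'\Omega$, where $w'=J\,T_{n,i/2}(w^*)\,J\in M'$ has norm at most $e^{n/4}$. Therefore
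$$\|(z-z_m)w\Omega\|\le2rn^{-1/2}+e^{n/4}\|(z-z_m)\Omega\|\qquad\text{for every }n.$$
So the supremum $\varepsilon_m$ of the left side over $k$ and $w$ tends to $0$.

Let $c\in pM_dp$ be a contraction, and let $u_k\in N$ be the compressed swap of $x$ and $y_k$. Then $[z,c_x]=u_k[z,c_{y_k}]u_k$. Given $m$, choose $y_k\ne x$ outside the support of $z_m$. We obtain
$$\|[z,c_x]\Omega\|=\|[z-z_m,c_{y_k}]u_k\Omega\|\le2\varepsilon_m .$$
Since $\Omega$ is separating, $[z,c_x]=0$ for all $c$ and $x$. Thus $z$ lies in the center of the factor $M$.

**The fibres of restriction are the $G$-orbits.** Suppose $\psi\in\partial\mathcal G_\rho$ and $\psi'\in\partial\mathcal G_{\rho'}$ have the same restriction $\omega$. Then $[\rho]=[\rho']$, so after a gauge transformation we may assume $\rho'=\rho$.

Let $q(\sigma)=\operatorname{Tr}(\sigma^{\otimes n}b)$ be any polynomial. Let $b^{(k)}$ be a copy of $b$ on $\Delta_k=\{y_{k+1},\dots,y_{k+n}\}$. As in (6), $(C(U_{\Delta_k}))$ is central in $\mathcal F^p$. By (5) and Lemma 4(c) applied on $\mathcal F^p$, we have $[\psi^{-U_{\Delta_k}}]\to\psi$. For local $a\in\mathcal F$, Lemma 5 now gives
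$$\lim_k\,[\omega^{-U_{\Delta_k}}]\big(E(ab^{(k)})\big)=\int_G\psi(\gamma_ga)\,q(g^*\rho g)\,dg .$$
The same formula holds for $\psi'$, with the same left side.

Let $G_\rho$ be the stabilizer of $\rho$. The function $g\mapsto\int_{G_\rho}(\psi-\psi')(\gamma_{hg}a)\,dh$ is a continuous function of $g^*\rho g$ that is orthogonal to all polynomials. Hence it vanishes. At $g=1$ this gives
$$\int_{G_\rho}\psi\circ\gamma_h\,dh=\int_{G_\rho}\psi'\circ\gamma_h\,dh .$$
These are two extremal decompositions in the simplex $\mathcal G_\rho$. By uniqueness, the two orbits coincide. This completes parts 1 and 2. ∎

## 7. The variational principle

Now let $L=\mathbb Z^\nu$, let $\Phi$ be translation invariant, and let $\Lambda_n=[-n,n]^\nu$. Since $\|\Phi\|_0<\infty$,
$$\|W_{\Lambda_n}\|=o(|\Lambda_n|),\qquad\Big\|H_{\Lambda_n}-\sum_{x\in\Lambda_n}\theta_xA_\Phi\Big\|=o(|\Lambda_n|). \tag{8}$$

We use the usual variational principle on a full spin algebra [BR, §6.2.4]. For an invariant interaction $\Psi$ with $\|\Psi\|_0<\infty$, the pressure $P(\Psi)=\lim|\Lambda_n|^{-1}\log\operatorname{Tr}e^{-H_{\Lambda_n}(\Psi)}$ exists. It equals the maximum of $s(\chi)-\chi(A_\Psi)$ over invariant states $\chi$, where $s$ is the mean entropy. The maximizers are called *equilibrium states*.

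Since $\rho_\Lambda$ commutes with $H_\Lambda$, the limit $P(\Phi,\phi_\rho)$ exists and equals $P(\Phi^\rho)$.

For an invariant state $\psi$ of $\mathcal F$, put $s(\psi|\rho)=\lim|\Lambda_n|^{-1}S(\psi|_{\mathcal F_{\Lambda_n}},\rho_{\Lambda_n})$. This is infinite unless $\psi=\chi\circ C$ for some $\chi$. In that case
$$s(\psi|\rho)=-s(\chi)-\chi((\log\rho)_0). \tag{9}$$

**Lemma 7.** *For every invariant state $\omega$ of $\mathcal A$ and every $\rho\in\mathcal D$, the limit $S_{\rm M}(\omega,\phi_\rho)$ exists in $[0,\infty]$. It is the minimum of $s(\psi|\rho)$ over the invariant extensions $\psi$ of $\omega$ to $\mathcal F$.*

*Proof.* Invariant extensions exist, for instance $\omega\circ E$. By monotonicity of relative entropy, the upper limit of the sequence defining $S_{\rm M}$ is at most $s(\psi|\rho)$ for each of them. Let $\ell$ be the lower limit. It suffices to find an invariant extension with $s(\psi|\rho)\le\ell$. We may assume $\ell<\infty$ and work along a subsequence of finite terms converging to $\ell$.

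Decompose
$$(\mathbb C^d)^{\otimes\Lambda_n}=\bigoplus_\lambda\mathcal K_\lambda\otimes V_\lambda,\qquad\mathcal A_{\Lambda_n}=\bigoplus_\lambda B(\mathcal K_\lambda)\otimes1, \tag{10}$$
where the $V_\lambda$ are inequivalent irreducible $G$-modules. Since $\rho\in\mathcal D$, we have $\rho_{\Lambda_n}=\bigoplus1\otimes r_\lambda$. Let $\bigoplus w_\lambda$ be the density of $\omega$ on $\bigoplus B(\mathcal K_\lambda)$. Finiteness of the relative entropy means that $w_\lambda=0$ whenever $r_\lambda=0$. Put
$$D_n=\bigoplus_{r_\lambda\ne0}w_\lambda\otimes\frac{r_\lambda}{\operatorname{Tr}r_\lambda}.$$
This density matrix extends $\omega|_{\mathcal A_{\Lambda_n}}$, and
$$S(D_n,\rho_{\Lambda_n})=\sum_{r_\lambda\neq0}\operatorname{Tr}\big(w_\lambda(\log w_\lambda-\log\operatorname{Tr}r_\lambda)\big)=S(\omega|_{\mathcal A_{\Lambda_n}},\phi_\rho|_{\mathcal A_{\Lambda_n}}).$$

Let $\psi_n$ be the product of $D_n$ with $\rho$ at all other sites, and let $\bar\psi_n=|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}\psi_n\circ\theta_x$. Any limit point $\psi$ of $(\bar\psi_n)$ is invariant and extends $\omega$.

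Fix $m$. The cubes $\Lambda_m+x$, $x\in\Lambda_n$, split into $|\Lambda_m|$ families of pairwise disjoint cubes. Relative entropy with respect to a product state is superadditive. So within each family, the relative entropies of the restrictions of $\psi_n$ sum to at most $S(D_n,\rho_{\Lambda_n})$. By convexity,
$$\frac{S(\bar\psi_n|_{\mathcal F_{\Lambda_m}},\rho_{\Lambda_m})}{|\Lambda_m|}\le\frac{S(D_n,\rho_{\Lambda_n})}{|\Lambda_n|}. \tag{11}$$
Let $n\to\infty$, using lower semicontinuity, and then let $m\to\infty$. This gives $s(\psi|\rho)\le\ell$. ∎

The next lemma goes back to Lanford and Robinson [LR]. We include a proof under our exact hypotheses.

**Lemma 8.** *Let $\Psi$ be an invariant interaction on a full spin algebra that satisfies $\|\Psi\|_0<\infty$ and (H2). Then every equilibrium state $\chi$ of $\Psi$ is KMS.*

*Proof.* We have $u\log(u/v)=\sup_t((t+1)u-e^tv)$. By (F3), it suffices to prove $\chi(B_\Psi)\ge0$, where $B_\Psi$ is any of
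$$\operatorname{Re}(-ia^*\delta_\Psi(a))-(t+1)a^*a+e^taa^*,\qquad\pm\operatorname{Im}(-ia^*\delta_\Psi(a)),$$
with $a$ local and $t$ real. For fixed $a$ and $t$, the element $B_\Psi$ is continuous in $\Psi$ for the norm $\|\cdot\|_0$.

Every invariant $\Psi'$ with $\|\Psi'\|_0<\infty$ has at least one equilibrium state satisfying all its inequalities. Indeed, take a limit point of the translation averages of its finite-volume Gibbs states. It is an equilibrium state by (8) and the averaging estimate (11), with $\rho$ the normalized identity. It inherits the inequalities from (F3) in finite volume, because the average truncation error tends to zero.

Choose a local self-adjoint $B'$ with $\|B'-B_\Psi\|<\varepsilon$. Let $\Theta$ be the interaction consisting of the translates of $B'$. For $r>0$, let $\chi_r$ be an equilibrium state of $\Psi+r\Theta$ of the kind just constructed. Adding the variational inequalities for $\chi$ and $\chi_r$ gives $\chi(B')\ge\chi_r(B')$. Hence
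$$\chi(B_\Psi)\ge-2\varepsilon-\|B_\Psi-B_{\Psi+r\Theta}\|.$$
Let $r\to0$ and then $\varepsilon\to0$. ∎

**Proof of Theorem A, part 3.** Clearly (iii) implies (iv).

Assume (iv). By monotonicity and (F2),
$$0\le S(\omega|_{\mathcal A_\Lambda},\phi^G_\Lambda)\le S(\omega,[\omega^{-W_\Lambda}])\le2\|W_\Lambda\|.$$
Since $\phi_\rho$ is a trace,
$$S(\omega|_{\mathcal A_\Lambda},\phi^G_\Lambda)=S(\omega|_{\mathcal A_\Lambda},\phi_\rho|_{\mathcal A_\Lambda})+\omega(H_\Lambda)+\log\phi_\rho(e^{-H_\Lambda}).$$
Dividing by the volume and using (8) gives (v).

Assume (v). Then $S_{\rm M}(\omega,\phi_\rho)$ is finite, so a minimizing extension from Lemma 7 has the form $\chi\circ C$. By (9),
$$s(\chi)-\chi(A_{\Phi^\rho})=-S_{\rm M}(\omega,\phi_\rho)-\omega(A_\Phi)=P(\Phi^\rho).$$
By Lemmas 2 and 8, $\chi$ is $\alpha^\rho$-KMS. This is (i).

Finally, let $\omega\in K$ be ergodic. Its representing measure $\mu$ on $\partial K$ is translation invariant by uniqueness. The continuous map $\omega'\mapsto[\rho(\omega')]$ is also translation invariant. If it were not $\mu$-almost surely constant, conditioning $\mu$ would split $\omega$ into two invariant KMS states. These would be distinct, again by uniqueness of representing measures, contradicting ergodicity. So $\omega$ lies in a single $K_\rho$. ∎

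## 8. Consequences and examples

**Proof of Corollary B.** The surface energies of $\Phi^\rho$ are the elements $C(W_\Lambda)$. By (F4), each $K_\rho$ is therefore a singleton $\{\omega_\rho\}$. By Theorem A, $[\rho]\mapsto\omega_\rho$ is a bijection from the compact space $\mathcal D/G$ onto $\partial K$. It is continuous by (4), hence a homeomorphism.

Thus $K$ is a Bauer simplex, affinely homeomorphic to the space of probability measures on $\mathcal D/G$. The case $\Phi=0$ gives the same description of the trace simplex. Density of the faithful states follows from Lemma 1. ∎

**Proof of Corollary C.** Since $c_n$ commutes with $\mathcal A_{\Lambda_n}$, the $n$-th state satisfies (2) for the finite-volume dynamics, with $a\in\mathcal F_{\Lambda_n}$ and $b\in\mathcal A_{\Lambda_n}$. By (F4), the identities defining $b\sim b$ pass to the limit for local $a$ and $b$. So every limit point lies in $\mathcal R$. By Proposition 6 and Krein–Milman, every element of $\mathcal R$ is the barycenter of a probability measure on the compact set $\bigcup_\rho\mathcal G_\rho$. ∎

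**The entropy question of [AHP, §5.2].** This has a short affirmative answer. Compute the entropy on $\mathcal A_\Lambda$ using the trace that equals $1$ on minimal projections. Then every state $\psi$ of $\mathcal F$ satisfies
$$\big|S(\psi|_{\mathcal A_\Lambda})-S(\psi|_{\mathcal F_\Lambda})\big|\le d^2\log(|\Lambda|+1).$$

To see this, embed the space in (10) into $(\bigoplus\mathcal K_\lambda)\otimes(\bigoplus V_\lambda)$. The first marginal of $\psi|_{\mathcal F_\Lambda}$ is the density of $\psi|_{\mathcal A_\Lambda}$. By subadditivity and the Araki–Lieb inequality, the difference of the entropies is at most $\log\sum_\lambda\dim V_\lambda$ in absolute value. Finally,
$$\sum_\lambda\dim V_\lambda\le\dim\operatorname{span}\{g_\Lambda:g\in G\}\le\dim\operatorname{Sym}^{|\Lambda|}(M_d)\le(|\Lambda|+1)^{d^2}.$$
So restriction to $\mathcal A$ preserves the mean entropy of every invariant state.

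**Example 1 (on $\mathbb Z^2$, singular fugacities give new phases).** Take $d=3$, $G=\{\operatorname{diag}(1,1,z):|z|=1\}$ and $\sigma=\operatorname{diag}(-1,1,1)$. Let $\Phi(\{x,y\})=-\beta\sigma_x\sigma_y$ for nearest neighbours, with $\beta$ above the critical value of the Ising model. For diagonal interactions, KMS states of the spin algebra correspond to classical Gibbs measures [AI].

The invertible fugacities are proportional to $\operatorname{diag}(1,1,t)$ with $t>0$. For these, the variables $\sigma_x$ follow an Ising Gibbs measure in the positive field $\frac12\log(1+t)$. That measure is unique and has nonnegative magnetization [FV, Chapter 3]. So $\omega(\sigma_0)\ge0$ for every faithful $\omega\in\partial K$.

At $t=0$, the minus phase gives, by Theorem A, a state $\omega\in\partial K$ with $\omega(\sigma_0)<0$. This state is not even in the closed convex hull of the faithful extremal KMS states.

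**Example 2 ((H1) cannot be dropped).** Take $L=\{1,2,\dots\}$, $d=2$, $G=\{\operatorname{diag}(1,z):|z|=1\}$ and $n=\operatorname{diag}(0,1)$. Let $\Phi(\{x\})=2\log(x+1)\,n_x$, with no other terms. Then (H2) holds.

The algebra $\mathcal A$ acts irreducibly on the one-particle space $\ell^2(L)$. The density proportional to $\operatorname{diag}((x+1)^{-2})$ defines an extremal KMS state with $\omega(n_1)>0$ and $\omega(n_1n_2)=0$.

This state lies in no $K_\rho$. Indeed, by the support statement of Lemma 3, which does not use (H1), any $\omega\in K_\rho$ with $\omega(n_1)>0$ has $pnp\ne0$, and hence $\omega(n_1n_2)>0$.
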